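\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Scale-invariant groups without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nekrashevych and Pete disproved Benjamini's conjecture that scale-invariant groups have polynomial growth. Their main theorem, on semidirect products, was proved by applying Baire's category theorem on the boundary of a coset tree. We give a two-paragraph proof that uses one commutator and one induction, and that dispenses with three of the hypotheses. The same induction shows that the two definitions of scale-invariance proposed by Benjamini are equivalent. We also rederive the examples: lamplighter groups, solvable Baumslag--Solitar groups and affine groups.
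\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

By a {\bf copy} in a group $G$ we mean a finite index subgroup that is isomorphic to $G$. A countably infinite group is {\bf scale-invariant} {\it if some nested sequence of copies in it has finite intersection}. The model is the sequence $2^n\Z^d$ in $\Z^d$, which underlies renormalization in percolation theory. Benjamini, who introduced the notion for finitely generated groups, conjectured that it forces polynomial growth. Nekrashevych and Pete \cite{NP} refuted this by means of a general theorem on semidirect products. The purpose of this note is to give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{t.general}
Let $H$ be a countably infinite group, let $A\leq\Aut(H)$ be countable, and put $G:=A\ltimes H$. Suppose that $H_0,H_1,\ldots$ are $A$-invariant finite index subgroups of $H$, with trivial intersection, such that $A\ltimes H_n\simeq G$ for every $n$. Then there are copies $G=G_0\geq G_1\geq\ldots$ with $\bigcap_{n\geq 0}G_n=\{1\}$. In particular, $G$ is scale-invariant.
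\end{theorem}

The original statement \cite[Theorem 1.1]{NP} has the same conclusion, and assumes in addition that the $H_n$ form a descending sequence starting at $H$, that each $H_n$ is isomorphic to $H$, and that $A$ acts faithfully on each $H_n$.

\begin{corollary}[\cite{NP}]\label{c.examples}
Each group in the following list has a nested sequence of copies with trivial intersection.
\begin{itemize}
\item[(1)] The {\bf lamplighter group} $\F\wr\Z$ over a non-trivial finite Abelian group $\F$.
\item[(2)] The {\bf Baumslag--Solitar group} $\BS(1,m)$, for $m>1$.
\item[(3)] The {\bf affine group} $A\ltimes\Z^d$, for $d\geq 1$ and an arbitrary $A\leq GL(d,\Z)$.
\end{itemize}
\end{corollary}

The groups in (1) and (2) are finitely generated and have exponential growth, so they are counterexamples to the conjecture.

The proof in \cite{NP} lets $G$ act on the coset tree of $(H_n)$ and computes the vertex stabilizers. It then shows that the fixed point set of each non-trivial element is nowhere dense in the boundary, and obtains a ray with trivial stabilizer from Baire's theorem. A category argument of this kind had been used for the lamplighter group by Grigorchuk and \.Zuk \cite{GZ}. The later criterion of Grigorchuk and Savchuk \cite[Proposition 3.13]{GS}, that self-replicating groups acting essentially freely on the boundary are scale-invariant, also rests on a freeness property of a tree action.

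We work instead with the normal subgroup
$$
G_\infty:=\bigcap\big\{K : K \text{ is a copy in } G\big\}\,,
$$
which is defined in the introduction of \cite{NP} but plays no part in the proof there. One commutator shows that it is trivial. The point is that this already suffices. {\it The triviality of $G_\infty$ is a property of the abstract group, so every copy inherits it}, and hence the elements of $G$ can be removed one at a time. Nothing needs to be checked about the subgroups met along the way.

This observation is not specific to semidirect products. Benjamini's first definition of scale-invariance, recorded by Sapir \cite[Section 9.2]{Sapir}, asked only that $G_\infty$ be finite, and it is described in \cite{NP} as weaker than the nested one. In fact the two agree.

\begin{proposition}\label{pr.equiv}
A countably infinite group $G$ is scale-invariant if and only if $G_\infty$ is finite. In that case, some nested sequence of copies has intersection exactly $G_\infty$.
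\end{proposition}

The devices we use are standard: normal subgroups with trivial intersection commute, and our induction is modelled on the usual construction of a chain of finite index subgroups in a countable residually finite group. The subgroups $A\ltimes H_n$ and their conjugates, as well as the data for the examples, come from \cite{NP}. We have not found Proposition~\ref{pr.equiv} in the literature. The closest result we know is Cornulier's theorem \cite{Cor} that a finitely generated torsion-free nilpotent group has a nested sequence of copies with trivial intersection if and only if a certain characteristic ideal of its Lie algebra vanishes.

Our method does not address {\bf strong scale-invariance}, where the copies must be the images of the iterates of a single injective endomorphism. Whether this forces a finitely generated group to have polynomial growth was asked in \cite{NP}; see \cite{vL,Dere} for positive answers in special cases.

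\section{The general construction}\label{s.general}

Conjugates of copies are copies, so $G_\infty$ is normal in $G$. Also, if $K$ is a copy in $G$, then every copy in $K$ is a copy in $G$. We regard $A$ and $H$ as subgroups of $G=A\ltimes H$, so that each element of $G$ is uniquely a product $ah$ with $a\in A$ and $h\in H$, and $aha^{-1}=a(h)$.

\begin{proof}[Proof of Theorem~\ref{t.general}]
The subgroup $AH_n=A\ltimes H_n$ has index $[H:H_n]$ in $G$, so it is a copy. Therefore $G_\infty\subseteq\bigcap_n AH_n=A$. If $a\in G_\infty$ and $h\in H$, then, since $G_\infty$ and $H$ are both normal,
$$
a(h)\,h^{-1}=aha^{-1}h^{-1}\in G_\infty\cap H\subseteq A\cap H=\{1\}\,.
$$
Thus $a$ is the identity automorphism, and $G_\infty=\{1\}$.

List the non-trivial elements of $G$ as $g_1,g_2,\ldots$, and set $G_0:=G$. Suppose that the copy $G_{n-1}$ has been chosen. Since $G_{n-1}\simeq G$, the copies in $G_{n-1}$ also have trivial intersection, so one of them does not contain $g_n$. Call it $G_n$. Then $G_0\geq G_1\geq\ldots$ are copies in $G$, and $\bigcap_n G_n=\{1\}$.
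\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.equiv}]
The intersection of any sequence of copies contains $G_\infty$, which gives one direction. Conversely, suppose that $G_\infty$ is finite, and let $K$ be a copy in $G$. Then $K_\infty\supseteq G_\infty$, because the copies in $K$ are among the copies in $G$, and $|K_\infty|=|G_\infty|$, because $K\simeq G$. Hence $K_\infty=G_\infty$. Now list $G\setminus G_\infty$ as $g_1,g_2,\ldots$, set $G_0:=G$, and let $G_n$ be a copy in $G_{n-1}$ that does not contain $g_n$. These copies intersect in $G_\infty$.
\end{proof}

The next two remarks compare our construction with the original one. They are not needed elsewhere.

\medskip
\noindent{\bf Remark 1.} In the chain of \cite{NP}, the $n$th term is a conjugate of $K_n:=AH_n$, so the successive indices are $[H_n:H_{n+1}]$. Under the hypotheses of \cite{NP}, our argument gives this too. Indeed, for fixed $k$, the intersection of the $K_k$-conjugates of all the $K_n$ with $n>k$ is normal in $K_k$ and lies in $A$. By the same commutator it centralizes $H_k$, so it is trivial if $A$ is faithful on $H_k$. In the induction we can therefore pass from $xK_kx^{-1}$ to a group $xyK_n(xy)^{-1}$, with $y\in K_k$ and $n>k$, that omits the next element on the list. It remains to insert the terms $xyK_i(xy)^{-1}$ for $k<i<n$.

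\medskip
\noindent{\bf Remark 2.} Without faithfulness on the $H_n$, a chain of that form need not exist, so the coset tree of $(H_n)$ cannot prove Theorem~\ref{t.general} as stated. Let $H=\bigoplus_{i\geq 1}\Z_6$ and $H_n=\bigoplus_{i>n}\Z_6$, and let the $i$th generator of $A=\bigoplus_{i\geq 1}\Z_2$ change the sign of the $i$th coordinate. Then $G=\bigoplus_{i\geq 1}D$, where $D=\Z_2\ltimes\Z_6\simeq \mathrm{Sym}_3\times\Z_2$. Thus $AH_n\simeq\Z_2^n\times G\simeq G$, and the theorem applies. However, every conjugate of $AH_n$ has the form $C_1\times\dots\times C_n\times\bigoplus_{i>n}D$ with all $|C_i|=2$. A nested sequence of such conjugates, one for each $n$, has the infinite intersection $\bigoplus_{i\geq 1} C_i$.

\section{The examples}\label{s.examples}

As in \cite{NP}, we obtain the subgroups $H_n$ by iterating an endomorphism of $H$.

\begin{lemma}\label{l.endo}
Let $H$ be countably infinite and $A\leq \Aut(H)$ countable. Suppose that an injective endomorphism $\psi$ of $H$ commutes with $A$, has finite index image, and satisfies $\bigcap_n\psi^{n}(H)=\{1\}$. Then the subgroups $H_n:=\psi^n(H)$ satisfy the hypotheses of Theorem~\ref{t.general}.
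\end{lemma}

\begin{proof}
Injectivity gives $[H:H_n]=[H:\psi(H)]^n<\infty$. Since $a(\psi^n(h))=\psi^n(a(h))$, the subgroup $H_n$ is $A$-invariant, and the bijection $ah\mapsto a\psi^n(h)$ from $A\ltimes H$ to $A\ltimes H_n$ is a homomorphism.
\end{proof}

To prove Corollary~\ref{c.examples}, we exhibit such a $\psi$ in each case. The group $H$ will be Abelian and written additively, and it will be evident that $\psi$ commutes with $A$.

\subsection{Lamplighter groups}
We have $\F\wr\Z=A\ltimes H$, where $H=\F[x,x^{-1}]$ is the group of Laurent polynomials with coefficients in $\F$, and $A\simeq\Z$ is generated by multiplication by $x$. Let $\psi(f):=(x-1)f$. As $cx^k-c\in\psi(H)$ for all $c\in\F$ and $k\in\Z$, every coset of $\psi(H)$ contains a constant, so the index is at most $|\F|$. Define the width of $f\neq 0$ to be its highest exponent minus its lowest. Then $\psi(f)$ is non-zero, and its width is larger by one. So $\psi$ is injective, and the non-zero elements of $\psi^n(H)$ have width at least $n$. Hence $\bigcap_n\psi^n(H)=\{0\}$.

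\subsection{Baumslag--Solitar groups}
In its standard affine form, $\BS(1,m)=\langle a,b\mid bab^{-1}=a^m\rangle$ is $A\ltimes H$, where $H=\Z[1/m]$, and $A\simeq\Z$ is generated by multiplication by $m$. Choose a prime $\ell$ not dividing $m$, and take the injective map $\psi(h):=\ell h$. Since $m$ is invertible modulo $\ell$, every coset of $\ell H$ contains an integer, so the index is at most $\ell$. If $r\in\Z$ and $r/m^k\in\ell^nH$, then $\ell^n$ divides $r$. Hence $\bigcap_n\psi^n(H)=\{0\}$.

\subsection{Affine groups}
Here $H=\Z^d$, and we take $\psi(v):=2v$. This map is injective, its image has index $2^d$, and $\bigcap_n 2^n\Z^d=\{0\}$. The proof of Corollary~\ref{c.examples} is complete. \qed

\end{document}
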